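\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Skel}{\operatorname{Skel}}

\begin{document}

\title{Random vertex orders and the generalized lower bound theorem for locally tame manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bagchi proved that a connected locally tame $d$-manifold $M$ satisfies
$g_{\ell+1}(M)\geq\binom{d+2}{\ell+1}\sum_{i=1}^{\ell}(-1)^{\ell-i}\beta_i(M;\mathbb F)$
for $1\leq\ell\leq\frac{d-1}{2}$ and every field $\mathbb F$, with equality exactly when $M$ is $\ell$-stacked. We give a short, self-contained proof. Each order of the vertices singles out a set of faces whose signed count bounds the alternating sum of Betti numbers. For a random order, the probability that a face lies in this set is, up to sign, its coefficient in the definition of $g_{\ell+1}/\binom{d+2}{\ell+1}$. Taking expectations gives the inequality, and two special kinds of order show that equality forces stackedness. No sigma vectors, mu vectors or face rings are needed. We also give a short proof of the companion theorem for all closed $3$-manifolds.
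\end{abstract}

\section{Introduction and results.}

We work with finite abstract simplicial complexes, each containing the empty face. Homology has coefficients in a fixed but arbitrary field $\mathbb F$, and $\beta_i$ is the $i$th unreduced Betti number. We write $V(X)$, $X[A]$, $\Skel_k(X)$ and $\lk(\sigma,X)$ for the vertex set, an induced subcomplex, the $k$-skeleton and a link of $X$. The subsets of a set $\alpha$ form the complex $\overline\alpha$, and its proper subsets form $\partial\alpha$. We abbreviate $\sigma\cup\{x\}$ and $\sigma\setminus\{x\}$ to $\sigma+x$ and $\sigma-x$. A \emph{minimal non-face} of $X$ is a set $\gamma\notin X$ with $\partial\gamma\subseteq X$. (This includes any singleton which is not a vertex.)

Let $S$ be a triangulated $n$-sphere. Suppose $\alpha,\rho$ are disjoint non-empty sets with $|\alpha|+|\rho|=n+2$, and $S[\alpha\cup\rho]$ is the join $\overline\alpha*\partial\rho$. The \emph{bistellar move} $\alpha\mapsto\rho$, of index $|\rho|-1$, removes the faces containing $\alpha$ and inserts the proper subsets of $\alpha\cup\rho$ containing $\rho$.

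\begin{Definition}
An $n$-sphere is \emph{tame} if bistellar moves of index $<n/2$ lead to it from the boundary of an $(n+1)$-simplex. A $d$-dimensional complex is a \emph{locally tame $d$-manifold} if each of its vertex links is a tame $(d-1)$-sphere.
\end{Definition}

In a \emph{homology $n$-manifold}, the link of each non-empty face $\sigma$ either is acyclic or has the homology of an $(n-|\sigma|)$-sphere. The manifold is \emph{closed} if the first case never occurs. Otherwise the faces of the first kind, together with $\emptyset$, are required to form a closed homology $(n-1)$-manifold, the \emph{boundary}.

\begin{Definition}
A closed homology $d$-manifold $M$ is \emph{$\ell$-stacked} if it is the boundary of a homology $(d+1)$-manifold $\Delta$ with $\Skel_{d-\ell}(\Delta)=\Skel_{d-\ell}(M)$.
\end{Definition}

The $g$-numbers of a $d$-dimensional complex $M$ are
\begin{equation}\label{g}
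g_j(M)=\sum_{\sigma\in M,\ |\sigma|\leq j}(-1)^{j-|\sigma|}\binom{d+2-|\sigma|}{j-|\sigma|}.
\end{equation}
Our purpose is to give a simple proof of the main theorem of Bagchi's paper \cite[Theorem 1.12]{B}.

\begin{Theorem}[Bagchi]\label{main}
If $M$ is a connected locally tame $d$-manifold and $1\leq\ell\leq\frac{d-1}{2}$, then
\[
g_{\ell+1}(M)\geq\binom{d+2}{\ell+1}\sum_{i=1}^{\ell}(-1)^{\ell-i}\beta_i(M),
\]
with equality if and only if $M$ is $\ell$-stacked.
\end{Theorem}

The ``if'' part does not depend on tameness. In \cite{B} it is quoted from Murai and Nevo \cite{MNe}; here we prove it directly.

\begin{Theorem}[Murai and Nevo]\label{if}
For $1\leq\ell\leq\frac{d-1}{2}$, every connected $\ell$-stacked closed homology $d$-manifold attains equality in the inequality of Theorem \ref{main}.
\end{Theorem}

In dimension three, tameness can be dropped altogether \cite[Theorem 1.14]{B}. We reprove this as well, together with the estimate on $2$-spheres by Burton, Datta, Singh and Spreer \cite{BDSS} on which it rests. That last part of the paper is not needed for Theorem \ref{main}.

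\begin{Theorem}[Bagchi]\label{three}
Every connected closed homology $3$-manifold $M$ has $g_2(M)\geq10\beta_1(M)$, with equality if and only if $M$ is $1$-stacked.
\end{Theorem}

The original proof of Theorem \ref{main} develops the method of Bagchi and Datta \cite{BD2}. It follows the sigma vector of a sphere through a bistellar move, combines the sigma vectors of the links into the mu vector, applies Morse inequalities, and telescopes an identity for the $g$-numbers of links. Its equality case draws on the structure theory of stacked spheres \cite{BD1,MNe}. Codenotti, Santos and Spreer \cite{CSS} later streamlined the calculus of sigma vectors by treating them as expectations.

The other proofs known to us are algebraic and apply to other, often much larger, classes of manifolds. Novik and Swartz \cite{NS} obtained the inequality for orientable homology manifolds whose links have the weak Lefschetz property. Murai \cite{M} settled the case $\ell=1$ for normal pseudomanifolds. Murai and Novik \cite{MNo1} removed the orientability hypothesis for all $\ell$ by bounding graded Betti numbers of face rings, and showed that equality forces stacked links when $d\geq2\ell+2$. For the Lefschetz theorems that supply the hypothesis on links, see \cite{A,AH}.

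The proof below shares its starting point with several of these works. Building a complex along a vertex order goes back at least to Brehm and K\"uhnel \cite{BK}, and the mu vector is an average over such orders \cite{MNo1,MNo2}. That the Boolean intervals of a shelling contribute no homology unless they are single faces is familiar from discrete Morse theory \cite{C}. In the equality case we use the balls of \cite{BD1} and the filling of \cite{B,MNe}, and we prove what we need about them. The new step is to cut $M$ itself into intervals in such a way that the coefficients in (\ref{g}) become probabilities. No invariant of the links has to be computed, and the borderline case $d=2\ell+1$ needs no separate treatment. Beyond elementary homology, Theorem \ref{main} uses just one outside fact: two PL $d$-balls meeting in a PL $(d-1)$-ball in the boundary of each have a PL $d$-ball as their union \cite[Chapter 3]{RS}.

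\section{Proofs}

Fix $d$ and $\ell$ with $1\leq\ell\leq\frac{d-1}{2}$. For a complex $X$ put
\[
b(X)=\sum_{i=0}^{\ell}(-1)^{\ell-i}\beta_i(X).
\]
This number depends only on $\Skel_{\ell+1}(X)$. Given a subset $\sigma$ of a $(d+2)$-set $F$, let $w(\sigma)$ be the probability that a uniformly random $(\ell+1)$-subset of $F$ contains $\sigma$. Thus
\[
w(\sigma)=\binom{d+2-|\sigma|}{\ell+1-|\sigma|}\Big/\binom{d+2}{\ell+1},
\]
which is $0$ for $|\sigma|>\ell+1$. Divide the inequality of Theorem \ref{main} by $\binom{d+2}{\ell+1}$ and add $(-1)^\ell$ to both sides. By (\ref{g}) and $\beta_0(M)=1$, it becomes
\begin{equation}\label{goal}
b(M)\leq\sum_{\emptyset\neq\sigma\in M}(-1)^{\ell-\dim\sigma}\,w(\sigma).
\end{equation}

\begin{Lemma}\label{add}
Let $X\subseteq Y$ be complexes, and let $k(X,Y)$ be the dimension of the kernel of $H_\ell(X)\to H_\ell(Y)$.
\begin{enumerate}
\item[\rm (a)] If all faces in $Y\setminus X$ have dimension $\leq\ell$, then $k(X,Y)=0$ and $b(Y)-b(X)=\sum_{\sigma\in Y\setminus X}(-1)^{\ell-\dim\sigma}$.
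\item[\rm (b)] If $H_i(Y,X)=0$ for all $i\leq\ell$, then $b(Y)-b(X)=-k(X,Y)$.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof:} The exact sequence of the pair, cut off at $H_\ell(X)$, gives
\[
b(Y)-b(X)=\sum_{i=0}^{\ell}(-1)^{\ell-i}\beta_i(Y,X)-k(X,Y).
\]
This proves (b). In (a) there are no relative chains above degree $\ell$, so $k(X,Y)=0$ and the sum is $(-1)^\ell$ times the Euler characteristic of the pair. \hfill$\Box$

\medskip

\noindent{\bf Proof of the inequality in Theorem \ref{main}:} For each vertex $v$, fix a sequence of moves of index $<\frac{d-1}{2}$ leading from a sphere $\partial\alpha_0$ to $L_v=\lk(v,M)$. The \emph{steps} of $v$ are the initial pair $(\alpha_0,\emptyset)$, which creates $\partial\alpha_0$, followed by the pairs $(\alpha,\rho)$ of these moves. Every step has $|\alpha|+|\rho|=d+1$ and $|\rho|\leq d/2$, so $|\alpha|\geq\ell+2$. Hence no face with at most $\ell+1$ vertices is ever removed, and we have:
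\begin{itemize}
\item[$(*)$] Each $\tau\in L_v$ with $|\tau|\leq\ell+1$ is created by exactly one step, and its subsets are created no later. Among sets of this size, the step $(\alpha,\rho)$ creates those with $\rho\subseteq\tau\subseteq\alpha\cup\rho$.
\end{itemize}

Now take a linear order on $V(M)$. For a step $(\alpha,\rho)$ of $v$, consider the $(d+2)$-set $F=(\alpha\cup\rho)+v$, and let $F_{\leq v}=\{x\in F:x\leq v\}$. The \emph{block} of this step is
\[
\{\sigma:\ \rho+v\subseteq\sigma\subseteq F_{\leq v},\ \ |\sigma|\leq\ell+2\}.
\]
By $(*)$, the blocks partition the non-empty faces of $\Skel_{\ell+1}(M)$: a face $\sigma$ with largest vertex $v$ lies in the block of the step of $v$ that creates $\sigma-v$. Starting from $\{\emptyset\}$, add the non-empty blocks one at a time, in increasing order of $v$ and, for each $v$, in the order of its steps. By $(*)$ again, every \emph{stage} of this process is a simplicial complex.

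Call a block, and each face in it, \emph{low} if $|F_{\leq v}|\leq\ell+1$. Lemma \ref{add}(a) applies when a low block is added. Lemma \ref{add}(b) applies when any other block is added. Indeed, if $F_{\leq v}=\rho+v$, such a block is a single $(\ell+1)$-dimensional face. If not, pick $a\in F_{\leq v}\setminus(\rho+v)$. In degrees $\leq\ell+1$, the relative chain complex is that of $\overline{F_{\leq v}}$ modulo the subcomplex of faces not containing $\rho+v$. Both of these complexes are cones with apex $a$, so the relative homology vanishes in degrees $\leq\ell$. Summing over all pairs $X\subset Y$ of consecutive stages, we get
\begin{equation}\label{order}
b(M)=\sum_{\sigma\text{ low}}(-1)^{\ell-\dim\sigma}-\sum_{X\subset Y}k(X,Y).
\end{equation}

Finally, choose the order uniformly at random, and fix a non-empty face $\sigma$ with $|\sigma|\leq\ell+2$. For $v\in\sigma$, let $F$ be the $(d+2)$-set of the step of $v$ that creates $\sigma-v$; it contains $\sigma$ and does not depend on the order. The face $\sigma$ is low with largest vertex $v$ exactly when $\sigma$ lies among the $\ell+1$ smallest elements of $F$ and $v=\max\sigma$. The first event has probability $w(\sigma)$. Given it, the second has probability $1/|\sigma|$, by symmetry. Summing over $v\in\sigma$, we see that \emph{$\sigma$ is low with probability $w(\sigma)$}. Taking expectations in (\ref{order}) proves (\ref{goal}). \hfill$\Box$

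\medskip

For the case of equality we need to fill in the links. The ball in the next lemma is that of \cite{BD1}.

\begin{Lemma}\label{ball}
Let $L$ be a tame $(d-1)$-sphere built by steps $(\alpha,\rho)$ as above, none of which has $|\rho|=\ell+1$. Then the union $B$ of the simplices $\overline{\alpha\cup\rho}$ is a PL $d$-ball with boundary $L$. Each face in $B\setminus L$ has at least $d+1-\ell$ vertices, and each minimal non-face of $B$ has at most $\ell+1$.
\end{Lemma}

\noindent{\bf Proof:} This is clear if there are no moves. Otherwise let the last move $\alpha\mapsto\rho$ be applied to $L'$, and assume the lemma for $L'$ and its ball $B'$. Since $\rho\notin L'$ and $|\rho|\leq d/2<d+1-\ell$, we have $\rho\notin B'$. So $\rho$ is a minimal non-face of $B'$, which gives $|\rho|\leq\ell+1$ and hence $|\rho|\leq\ell$. Moreover, $\overline{\alpha\cup\rho}$ meets $B'$ precisely in the $(d-1)$-ball $\overline\alpha*\partial\rho\subseteq L'$. Therefore $B$ is a ball with boundary $L$. Its new interior faces contain $\alpha$, and $|\alpha|\geq d+1-\ell$.

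Suppose $\gamma$ is a minimal non-face of $B$ with $|\gamma|\geq\ell+2$. It is not a minimal non-face of $B'$, so it contains a face in $B\setminus B'$, and thus contains $\rho$. Choose distinct $x,y\in\gamma\setminus\rho$. The faces $\gamma-x$ and $\gamma-y$ of $B$ contain $\rho$, so both lie in $\alpha\cup\rho$. Then so does $\gamma$, a contradiction. \hfill$\Box$

\medskip

\noindent{\bf Proof of the ``only if'' part of Theorem \ref{main}:} Assume equality in (\ref{goal}). Then every $k(X,Y)$ in (\ref{order}) vanishes, for every order. So $H_\ell(X)\to H_\ell(M)$ is injective for each stage $X$. In particular, if $|\gamma|=\ell+2$ and the $\ell$-sphere $\partial\gamma$ is null-homologous in $M$, then $\partial\gamma$ is never a stage. This has two consequences for each vertex $v$.
\begin{enumerate}
\item[(i)] \emph{No step of $v$ has $|\rho|=\ell+1$.} Otherwise, begin the order with the vertices of $\rho$, followed by $v$. The block of this step is the single face $\gamma=\rho+v$, and the stage just before it is $\partial\gamma$.
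\item[(ii)] \emph{If $|\gamma|=\ell+2$ and $\partial\gamma\subseteq L_v$, then $\gamma\in M$.} Otherwise, begin the order with the vertices of $\gamma$. Then $M[\gamma]=\partial\gamma$ is a stage, and it bounds in the star of $v$.
\end{enumerate}
By (i), Lemma \ref{ball} gives a ball $B_v$ with boundary $L_v$. As $d+1-\ell\geq\ell+2$, it also shows that $B_v$ consists of those sets all of whose subsets of size $\leq\ell+1$ lie in $L_v$. Define
\[
\Delta=\{\sigma\subseteq V(M):\text{ all subsets of $\sigma$ of size $\leq\ell+2$ lie in }M\}.
\]
Clearly $M\subseteq\Delta$ and $\lk(v,\Delta)\subseteq B_v$. Conversely, let $\tau\in B_v$, and let $\gamma\subseteq\tau+v$ have size $\leq\ell+2$. If $|\gamma-v|\leq\ell+1$, then $\gamma-v\in L_v$ and so $\gamma\in M$. If not, then $\gamma\in M$ by (ii). Thus $\lk(v,\Delta)=B_v$ for all $v$.

It follows that $\Delta$ is a combinatorial $(d+1)$-manifold, and that a face $\sigma\ni v$ is in its boundary exactly when $\sigma-v\in L_v$, that is, when $\sigma\in M$. For any other face, $\sigma-v\in B_v\setminus L_v$, so $\dim\sigma\geq d+1-\ell$. Hence $M$ is $\ell$-stacked. \hfill$\Box$

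\medskip

The remaining implication in Theorem \ref{main} is a case of Theorem \ref{if}. The second half of the following argument is a form of the Dehn--Sommerville relations for manifolds with boundary \cite{G}.

\medskip

\noindent{\bf Proof of Theorem \ref{if}:} Let $\Delta$ be as in Definition 1.2, and put $I=\Delta\setminus M$. Every $\tau\in I$ has $|\tau|\geq d+2-\ell\geq\ell+3$. So $b(M)=b(\Delta)$, and $w$ vanishes on $I$.

From the barycentric subdivision of $\Delta$, delete the barycentres of the faces of $M$, in increasing order of dimension. When the barycentre of $\sigma$ is deleted, its link is the barycentric subdivision of the acyclic complex $\lk(\sigma,\Delta)$, so the homology does not change. What remains is the order complex of $I$, which has dimension $\leq\ell$. Hence $H_i(\Delta)=0$ for $i>\ell$, and $b(M)=(-1)^\ell\chi(\Delta)$.

For a non-empty $\sigma\in\Delta$, the Euler characteristics of its links in $\Delta$ and in $M$ give
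\[
\sum_{\tau\in I,\ \tau\supseteq\sigma}(-1)^{d+2-|\tau|}=1.
\]
(The same sum over $\Delta$, minus the sum over $M$, is $1-0$ if $\sigma\in I$ and $0-(-1)$ if $\sigma\in M$.) Therefore
\[
\sum_{\emptyset\neq\sigma\in\Delta}(-1)^{\dim\sigma}\bigl(1-w(\sigma)\bigr)
=\sum_{\tau\in I}(-1)^{d+2-|\tau|}\sum_{\emptyset\neq\sigma\subseteq\tau}(-1)^{\dim\sigma}\bigl(1-w(\sigma)\bigr).
\]
By inclusion--exclusion, the inner sum is the probability that a random $(\ell+1)$-subset of a $(d+2)$-set $F\supseteq\tau$ misses $\tau$. This is $0$, since $|\tau|\geq d+2-\ell$. So $\chi(\Delta)=\sum_{\emptyset\neq\sigma\in M}(-1)^{\dim\sigma}w(\sigma)$, and (\ref{goal}) is an equality. \hfill$\Box$

\medskip

This completes the proof of Theorem \ref{main}. We turn to dimension three. The next lemma, once integrated over $p$, is the bound of \cite{BDSS}. We prove it by contracting an edge, as in Whiteley's proof of the rigidity of triangulated spheres \cite{W}. We use the classical fact that, in a triangulated $2$-sphere with more than four vertices, contracting an edge that lies on no \emph{missing triangle} (a $3$-cycle that bounds no face) gives a triangulated $2$-sphere.

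\begin{Lemma}\label{sphere}
Let $L$ be a triangulated $2$-sphere with $n$ vertices, and let $0<p<1$. Keep each vertex independently with probability $p$, and let $e_p(L)$ be the expected number of components of the induced subcomplex. Then
\[
e_p(L)\leq1-(1-p)^4+(n-4)\,p(1-p)^3,
\]
and the inequality is strict unless $L$ is tame.
\end{Lemma}

\noindent{\bf Proof:} For $n=4$ equality holds. Let $n>4$ and use induction. Some vertex $u$ lies on no missing triangle: if there are missing triangles, take $u$ in the interior of a minimal disc bounded by one. Let $uvx$ and $uvy$ be two adjacent triangles at $u$, and contract $uv$ to obtain a sphere $L'$.

Let $A$ be the random set of kept vertices other than $u$ and $v$, and write $c(U)=\beta_0(L[U])$. In $L'$ the vertices $u,v$ are kept or discarded together, so
\[
e_p(L)-e_p(L')=p(1-p)\,\mathbb E\bigl[c(A+u)+c(A+v)-c(A+u+v)-c(A)\bigr].
\]
The bracket equals $1-m$, where $m$ counts the components of $L[A]$ adjacent to both $u$ and $v$. Since $m\geq1$ unless $x,y\notin A$, we get $e_p(L)-e_p(L')\leq p(1-p)^3$, which proves the inequality.

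If $u$ has degree $\geq4$, then $xy$ is not an edge, as $uxy$ would be a missing triangle. So $m=2$ for $A=\{x,y\}$, and the inequality is strict. If $u$ has degree $3$, then $L$ arises from $L'$ by a move of index $0$. In that case equality for $L$ forces equality for $L'$, so $L'$ and hence $L$ are tame. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{three}:} Here $\ell=1$, and each $L_v=\lk(v,M)$ is a $2$-sphere, say with $n_v$ vertices. Order $V(M)$ by independent uniform labels in $[0,1]$. Let $c_v$ be the number of components of the subcomplex of $L_v$ induced on the vertices below $v$. Build $M$ vertex by vertex. At $v$, first add $v$ and one edge from $v$ to each of these components; by Lemma \ref{add}(a), $b$ changes by $c_v-1$. Then add the other faces with largest vertex $v$. Each new edge is linked to one of the chosen edges by a chain of triangles at $v$, so Lemma \ref{add}(b) applies and $b$ does not increase. Thus $\beta_1(M)-1\leq\sum_v(c_v-1)$.

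Given that $v$ has label $p$, the expectation of $c_v$ is $e_p(L_v)$. Integrating Lemma \ref{sphere} over $p$, and writing $f_0$ and $f_1$ for the numbers of vertices and edges of $M$, we obtain
\[
\beta_1(M)-1\leq\sum_v\frac{n_v-8}{20}=\frac{f_1-4f_0}{10}=\frac{g_2(M)}{10}-1.
\]
If equality holds, then every $L_v$ is tame, and $M$ is $1$-stacked by Theorem \ref{main}. The converse is a case of Theorem \ref{if}. \hfill$\Box$

\end{document}
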